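\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\ord}{\operatorname{ord}}

\title[Parity of minimal blocking sets]
{A parity theorem for minimal blocking sets beyond the $3q/2$ threshold in planes of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for every even prime power \(q\), a minimal blocking set of
\(\PG(2,q)\) with at most \((3/2+10^{-8})q\) points meets every line in an odd
number of points. Sz\H onyi's \(1\bmod p\) theorem gives this conclusion below
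\(3(q+1)/2\) points, and in odd order his bound cannot be raised by even one
point. In even order, therefore, the true threshold is larger by an amount
linear in \(q\). It follows that no minimal blocking set in the new range has
even size, and the result extends to blocking sets with respect to hyperplanes
of \(\PG(n,q)\). The proof attaches a polynomial of small degree to a
counterexample and uses it to describe the two-point lines. Interpolation along
these lines produces a surface on which one variable occurs only to exponents
divisible by \(4\). This forces a square condition that is incompatible with
the count of secants.
\end{abstract}
\maketitle

\section{Introduction}

A set of points of the Desarguesian plane \(\PG(2,q)\) is a \emph{blocking set}
if it meets every line. It is \emph{minimal} if no proper subset is a blocking
set or, equivalently, if each of its points lies on a line containing no other
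point of the set. Minimal blocking sets with few points obey an arithmetic law.
Sz\H onyi \cite{Szonyi97} proved that if \(q\) is a power of the prime \(p\) and
\begin{equation}
 |B|<\frac{3(q+1)}2,
 \label{eq:small}
\end{equation}
then a minimal blocking set \(B\) meets every line in \(1\pmod p\) points.
Blocking sets satisfying \eqref{eq:small} are called \emph{small}, and much of
their structure theory rests on this congruence.

For odd \(q\) the bound \eqref{eq:small} is exact: the projective triangle is a
minimal blocking set of size \(3(q+1)/2\) that meets some lines in two points.
This example is built from the subgroup of index \(2\) in \(\F_q^\times\),
which does not exist when \(q\) is even. One is thus led to ask whether, in
even order, \(3q/2\) is the real threshold for the congruence or only the limit
of its proof. We show that it is not the real threshold.

\begin{theorem}
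\label{thm:main}
Let \(q\) be a power of \(2\), and let \(B\) be a minimal blocking set of
\(\PG(2,q)\) with
\[
 |B|\leqslant\Bigl(\frac32+10^{-8}\Bigr)q .
\]
Then every line meets \(B\) in an odd number of points.
\end{theorem}

No hypothesis is made on the shape of \(B\) or on the subfields of \(\F_q\).
The content of the theorem is that the gain over \eqref{eq:small} is
proportional to \(q\). The constant has not been optimized; with the stated
value, the theorem covers new sizes once \(q\geqslant2^{28}\). We do not
determine the best constant, but the second corollary below shows that it is at
most \(1/6\).

\begin{corollary}
\label{cor:size}
For even \(q\), the plane \(\PG(2,q)\) has no minimal blocking set whose size
is an even number not exceeding \((3/2+10^{-8})q\).
\end{corollary}

\begin{corollary}
\label{cor:threshold}
Let \(q\) be a power of \(4\), and let \(t(q)\) be the least size of a minimal
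blocking set of \(\PG(2,q)\) that meets some line in an even number of points.
Then \((3/2+10^{-8})q<t(q)\leqslant(5q+4)/3\).
\end{corollary}

Both corollaries are proved in Section~\ref{sec:counting}, after
Theorem~\ref{thm:main}.

\subsection*{Related work and novelty}

The polynomial approach to blocking sets goes back to R\'edei's theory of
lacunary polynomials \cite{Redei70}. Blokhuis \cite{Blokhuis94} used it to show
that in planes of prime order the only small minimal blocking sets are lines.
Sz\H onyi \cite{Szonyi97} associated a pair of algebraic curves with a blocking
set and obtained the congruence above, which Sziklai \cite{Sziklai08} later
refined. For blocking sets of R\'edei type, which consist of the graph of a
function and the directions it determines, the same threshold occurs in the
theorems of Blokhuis--Ball--Brouwer--Storme--Sz\H onyi \cite{BBBSS99} and Ball
\cite{Ball03}. The two-point lines of such sets were studied by Csajb\'ok
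\cite{Csajbok18}.

Recent work has treated the boundary of \eqref{eq:small}. For odd \(q\),
Csajb\'ok \cite{Csajbok26} dealt with the R\'edei type sets of size
\(3(q+1)/2\), and all minimal blocking sets of that size are classified in
\cite{Triangle26}. For even \(q\), the largest size allowed by
\eqref{eq:small} is \(3q/2+1\), and Sziklai \cite{Sziklai26a} proved that the
R\'edei type sets of this size are linear; see \cite{Sziklai26b} for the
linearity problem for general small blocking sets. These results in even order
stay within \eqref{eq:small}. We know of no earlier theorem giving the
congruence for arbitrary minimal blocking sets outside that range.

Our starting point is Sz\H onyi's pair of curves, together with the lacunary
polynomials of R\'edei and Blokhuis. Two further tools come from other
subjects. The polynomial \(E\) of Section~\ref{sec:inflection} is the classical
inflection polynomial of a plane vector field; see Pereira \cite{Pereira01}.
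The interpolation in Section~\ref{sec:forcing} follows the method used for
low-degree tests by Arora--Sudan \cite{AS03} and
Harsha--Kumar--Saptharishi--Sudan \cite{HKSS24}, while the sampling of lines
and the count of lines common to two surfaces are as in Guth--Katz \cite{GK10}.
The new steps are the derivative formula of Lemma~\ref{lem:partner}, the
dichotomy of Proposition~\ref{prop:dichotomy}, and the link between them in
Proposition~\ref{prop:forcing}.

\subsection*{Proof strategy}

Suppose that \(B\) is a counterexample, and write \(|B|=q+k+1\). The argument
has four steps.

First, the inflection polynomial is a multiple of the R\'edei polynomial of
\(B\). The quotient \(w\) has degree at most \(2k-q-1\), and it is nonzero
because some line meets \(B\) evenly. Thus \(k\) is close to \(q/2\) and
\(\deg w\) is a tiny fraction of \(k\). Almost every point of \(B\) then lies
on about \(k\) secants, nearly all of even size. Moreover, the points joined to
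a given point \(P\) by two-point lines lie, with few exceptions, on a rational
curve of small degree whose tangents are determined by \(w\).

Second, we restrict \(w\) to the pencil of lines through \(P\) and write the
result as \(f^2+xh^2\). If \(fh\) is a square, then the secants through \(P\)
are either almost all two-point lines or almost all longer.

Third, we show that every large family of two-point lines contains a point
satisfying this square condition. The rational curves of the first step may
have degree far above \(\sqrt q\), so B\'ezout's theorem cannot be used to
compare them. We instead place many of them on a single surface. The surface
contains so many lines that one variable enters its equation only through its
fourth power, and the tangent formula transfers this property to \(w\).

Fourth, the dichotomy and a count of secants show that the points failing the
square condition lie on many two-point lines. This contradicts the third step.

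The first step occupies Sections~\ref{sec:inflection} and~\ref{sec:point}, and
the other three occupy Sections~\ref{sec:square}, \ref{sec:forcing},
and~\ref{sec:counting}. Section~\ref{sec:higher} extends the theorem to higher
dimensions and lists what remains open.

\section{The R\'edei polynomial and its inflection quotient}
\label{sec:inflection}

In this section we attach to a counterexample the polynomial \(w\) that
controls the rest of the proof. Until the proof of Theorem~\ref{thm:main} is
complete, \(q\) is even, \(B\) is a minimal blocking set of \(\PG(2,q)\) with
\(|B|\leqslant(3/2+10^{-8})q\), and \(L_0\) is a line meeting \(B\) in an even
number of points.

The set \(B\) is not a line, so \(|B|=q+k+1\) with \(1\leqslant k<q\). Choose
\(P_\infty\in B\setminus L_0\) and a line meeting \(B\) only in \(P_\infty\).
Take this line as the line at infinity and \(P_\infty\) as the vertical
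direction. Then \(U:=B\setminus\{P_\infty\}\) consists of \(q+k\) affine points
\(P=(X_P,Y_P)\). We identify the nonvertical line \(Y=xX+y\) with
\((x,y)\in\F_q^2\); note that \(L_0\) is nonvertical. By a \emph{secant} we
always mean a nonvertical line \(L\) with \(m_L:=|L\cap B|\geqslant2\), and by
a \emph{bisecant} one with \(m_L=2\).

Put
\[
 \ell_P:=y+X_Px+Y_P,\qquad R:=\prod_{P\in U}\ell_P,\qquad
 \xi:=x^q+x,\qquad \eta:=y^q+y .
\]
The R\'edei polynomial \(R\) has degree \(q+k\) and vanishes on \(\F_q^2\).
Division by \(\xi\) and \(\eta\) therefore gives
\begin{equation}
 R=\xi a+\eta b,\qquad a,b\in\F_q[x,y],\qquad \deg a,\ \deg b\leqslant k .
 \label{eq:ab}
\end{equation}
Subscripts \(x,y,z\) denote partial derivatives, and a prime denotes \(d/dx\).
We often use that a polynomial in \(\F_q[x]\) is a square if and only if its
derivative is zero. In particular, every derivative is a square.

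\begin{lemma}
\label{lem:coprime}
The polynomials \(a\) and \(b\) are nonzero and coprime, and there are at most
\(k^2\) secants.
\end{lemma}

\begin{proof}
An irreducible common factor of \(a\) and \(b\) divides \(R\), so it is some
\(\ell_P\) up to a scalar. Then \(R/\ell_P\) vanishes on \(\F_q^2\) by
\eqref{eq:ab}, and \(B\setminus\{P\}\) is a blocking set, contrary to
minimality. If one of \(a,b\) were zero, the other would be a common factor of
degree \(k\geqslant1\). Finally, on \(\F_q^2\) we have \(R_x=a\) and
\(R_y=b\). A secant is a multiple point of the curve \(R=0\), hence a common
zero of \(a\) and \(b\), and B\'ezout's theorem gives the bound.
\end{proof}

Let \(\theta:=b\,\partial_x+a\,\partial_y\), and define
\begin{equation}
 E:=\theta(ab)=ab(b_x+a_y)+a^2b_y+b^2a_x .
 \label{eq:E}
\end{equation}
The translation that moves \(P\in U\) to the origin replaces the coordinates
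\((x,y)\) of a line by \((x,\ell_P)\). In the new coordinates \eqref{eq:ab}
holds with \((a+X_Pb,\,b)\) in place of \((a,b)\). This pair defines the same
derivation \(\theta\), since \(\theta(\ell_P)=a+X_Pb\), and the same polynomial
\(E\), since \(\theta(b^2)=0\). We may therefore place any one point of \(U\)
at the origin.

\begin{lemma}[Inflection quotient]
\label{lem:w}
Put \(e:=2k-q-1\). Then \(E=wR\) for a nonzero polynomial \(w\in\F_q[x,y]\) of
degree at most \(e\).
\end{lemma}

\begin{proof}
If \(P\) is the origin, then \(\ell_P=y\) divides \(R\). It therefore divides
\(a\) by \eqref{eq:ab}, and \(E\) by \eqref{eq:E}. Hence every \(\ell_P\)
divides \(E\), so \(E=wR\) with \(\deg w\leqslant(3k-1)-(q+k)=e\).

Suppose that \(E=0\). By \eqref{eq:E} and Lemma~\ref{lem:coprime},
\(a\mid a_x\) and \(b\mid b_y\). Thus \(a_x=b_y=0\), and then \(b_x=a_y\).
Differentiating \eqref{eq:ab} now gives \(\xi R_x+\eta R_y=R\). The operator
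\(\xi\partial_x+\eta\partial_y\) sends \(\ell_P\) to \(\ell_P^{\,q}+\ell_P\),
so
\[
 \sum_{P\in U}\bigl(\ell_P^{\,q-1}+1\bigr)=1 .
\]
At \(L_0\), a summand equals \(1\) if \(P\in L_0\) and \(0\) otherwise. Hence
\(|L_0\cap B|\) is odd, a contradiction.
\end{proof}

Since \(e\) is odd and nonnegative, we have \(e\geqslant1\) and \(q<2k\). The
bound on \(|B|\) gives \(2k-q\leqslant2\cdot10^{-8}q\). Consequently
\begin{equation}
 2\leqslant e+1\leqslant4\cdot10^{-8}k,\qquad |U|=3k-e-1,\qquad 4\mid q .
 \label{eq:sizes}
\end{equation}

Call a secant \emph{regular} if \(w\) does not vanish at it. For \(P\in U\),
put
\[
 w_P(x):=w(x,\,X_Px+Y_P).
\]
This is the value of \(w\) at the line through \(P\) with slope \(x\), and it
is unchanged by translations. At most \(e\) points have \(w_P=0\), since this
means that \(\ell_P\mid w\). Such points lie on no regular secant.

\section{Lacunary identities at a point}
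\label{sec:point}

We next expand \(E=wR\) to first order along one factor of \(R\). The constant
term describes the secants through the corresponding point, and the linear term
locates the second points of its bisecants.

Fix \(P\in U\) with \(w_P\ne0\), and place it at the origin. Write \(a=yG\),
and define polynomials in \(x\) by the following congruences modulo \(y^2\):
\[
 G\equiv g+g_1y,\qquad b\equiv u+u_1y,\qquad w\equiv v+v_1y,\qquad
 R/y\equiv R_0+R_1y .
\]
Thus \(v=w_P\), \(\deg g\leqslant k-1\), and \(\deg u,\deg u_1\leqslant k\).
By \eqref{eq:ab},
\begin{equation}
 R_0=\xi g+u=\prod_{Q\in U\setminus\{P\}}(X_Qx+Y_Q),\qquad
 R_1=\xi g_1+u_1=\sum_{Q\in U\setminus\{P\}}\frac{R_0}{X_Qx+Y_Q}.
 \label{eq:R0}
\end{equation}
The roots of \(R_0\) are the slopes of the secants \(L\) through \(P\), with
multiplicities \(m_L-1\). Put
\begin{equation}
 W:=(gR_0)'=g^2+(gu)',\qquad \Psi:=gR_1+g_1R_0=gu_1+g_1u .
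 \label{eq:W}
\end{equation}
Being a derivative, \(W\) is a square.

\begin{lemma}
\label{lem:identities}
The following identities hold in \(\F_q[x]\):
\begin{align}
 uW&=vR_0,\label{eq:first}\\
 u^2W&=u^2(\xi v)'+\xi^2v^2,\label{eq:second}\\
 (v\Psi)'&=v_1W.\label{eq:third}
\end{align}
In particular, \(u\), \(W\), and \(g\) are nonzero.
\end{lemma}

\begin{proof}
Substituting \(a=yG\) in \eqref{eq:E} gives
\[
 E/y=b\bigl(G^2+(Gb)_x\bigr)+yG\,(Gb)_y
 \equiv(u+u_1y)(W+\Psi'y)+g\Psi y\pmod{y^2}.
\]
Comparison with \(w\cdot R/y\) yields \eqref{eq:first} and
\begin{equation}
 u_1W+u\Psi'+g\Psi=v_1R_0+vR_1 .
 \label{eq:linear}
\end{equation}
As \(vR_0\ne0\), the last assertion of the lemma follows from \eqref{eq:first}
and \eqref{eq:W}.

We have \((uR_0)'=(\xi gu)'=gu+\xi(W+g^2)=gR_0+\xi W\). Differentiate the
relation \(u^2W=v\cdot uR_0\), whose left side is a square, and multiply by
\(u/R_0\). Using \eqref{eq:first}, we obtain
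\begin{equation}
 v(gu+\xi v)=v'u^2 .
 \label{eq:gu}
\end{equation}
Hence \(u^2W=\xi vgu+vu^2=u^2(v+\xi v')+\xi^2v^2\), which is
\eqref{eq:second}.

Now multiply \eqref{eq:linear} by \(u\). Since \(uW=vR_0\) and
\(uR_1+u_1R_0=\xi\Psi\), the result is
\(u^2\Psi'+(gu+\xi v)\Psi=v_1uR_0\). Multiplying by \(v\) and applying
\eqref{eq:gu} and \eqref{eq:first} gives \(u^2(v\Psi)'=v_1u^2W\).
\end{proof}

\begin{lemma}[Secants through a point]
\label{lem:secants}
Every regular secant contains an even number of points of \(B\). If
\(w_P\ne0\), then \(P\) lies on at most \(k\) secants and on at least \(k-2e\)
regular secants. At the slope of a regular secant \(L\) through \(P\),
\begin{equation}
 \ord u=1,\qquad \ord W=m_L-2 .
 \label{eq:orders}
\end{equation}
\end{lemma}

\begin{proof}
Let \(x_L\) denote the slope of \(L\), let \(s\) be the number of secants
through \(P\), and put
\[
 T:=\prod_{L\ni P}(x+x_L)^{m_L-2},
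\]
the product being over these secants. By \eqref{eq:R0}, \(u\) vanishes at each
\(x_L\), so \(s\leqslant k\). By \eqref{eq:W}, \(T\) divides \(W\), and
\begin{equation}
 \deg T=q+\deg g-s,\qquad \deg W\leqslant\deg g+k-1 .
 \label{eq:degT}
\end{equation}
Hence \(s\geqslant q-k+1=k-e\). At most \(e\) of the slopes \(x_L\) are roots
of \(v\), so at least \(k-2e\) secants through \(P\) are regular.

For regular \(L\), equation \eqref{eq:first} gives \(\ord u+\ord W=m_L-1\) at
\(x_L\). The two orders are at least \(1\) and \(m_L-2\), which proves
\eqref{eq:orders}. Since \(W\) is a square, \(m_L\) is even. This applies to
every regular secant, because \(w_P\ne0\) for each point \(P\in U\) on it.
\end{proof}

\begin{lemma}[The partner function]
\label{lem:partner}
Suppose that \(P\in U\) lies on a regular bisecant. There is
\(\zeta_P\in\F_q(x)\), with numerator and denominator of degree at most
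\(e+1\), with the following property. If \(Q\in U\) and \(PQ\) is a regular
bisecant of slope \(x_0\), then \(\zeta_P\) has no pole at \(x_0\), and
\begin{equation}
 \zeta_P(x_0)=X_Q,\qquad
 \zeta_P'(x_0)=(X_P+X_Q)\,\frac{w_Q'(x_0)}{w_Q(x_0)} .
 \label{eq:partner}
\end{equation}
\end{lemma}

\begin{proof}
A translation adds the same constant to \(X_P\), \(X_Q\), and \(\zeta_P\), so
we may take \(P\) to be the origin. Let \(PQ\) be a regular bisecant of slope
\(x_0\), and let \(C\ne0\) be the value of \(R_0/(X_Qx+Y_Q)\) at \(x_0\). Then
\(R_0'(x_0)=X_QC\) and \(R_1(x_0)=C\), so
\[
 W(x_0)=g(x_0)X_QC,\qquad \Psi(x_0)=g(x_0)C .
\]
By \eqref{eq:orders}, \(W(x_0)\ne0\). Hence \(\Psi(x_0)\ne0\), and the function
\(\zeta_P:=W/\Psi\) takes the value \(X_Q\) at \(x_0\).

By \eqref{eq:R0}, the polynomial \(T\) of the preceding proof divides \(R_0\)
and \(R_1\), so it divides \(\Psi\) as well as \(W\). Also
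\(\deg R_1\leqslant\deg R_0\), whence \(\deg g_1\leqslant\deg g\) and
\(\deg\Psi\leqslant\deg g+k\). From \eqref{eq:degT} and \(s\leqslant k\), both
\(W/T\) and \(\Psi/T\) have degree at most \(2k-q=e+1\).

Since \(W'=0\), identity \eqref{eq:third} gives
\[
 v\zeta_P'=\frac{W\,v\Psi'}{\Psi^2}=\zeta_P\,(v'+v_1\zeta_P).
\]
At \(x_0\) we have \(v(x_0)=w_Q(x_0)\), and the last factor equals
\((w_x+X_Qw_y)(x_0,0)=w_Q'(x_0)\). This proves \eqref{eq:partner}.
\end{proof}

\section{The square condition and a dichotomy for secants}
\label{sec:square}

For \(P\in U\) with \(w_P\ne0\), separate the even and odd exponents by writing
\[
 w_P=f_P^2+xh_P^2,\qquad f_P,h_P\in\F_q[x].
\]
Then \(w_P'=h_P^2\) and \((xw_P)'=f_P^2\). We say that \(P\) satisfies the
\emph{square condition} if \(f_Ph_P\) is a square, possibly zero. Under this
condition, we take the square root of \eqref{eq:second} and differentiate once
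more. The result is that bisecants and longer secants cannot both be numerous
at \(P\).

\begin{proposition}
\label{prop:dichotomy}
Suppose that \(P\) satisfies the square condition and lies on a regular
bisecant. Then \(P\) lies on at most \(4e\) regular secants that are not
bisecants, and hence on at least \(k-6e\) regular bisecants.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:point}. Put
\[
 \lambda:=\gcd(f_P,h_P),\qquad M:=\frac{f_P+x^{q/2}h_P}{\lambda}.
\]
The polynomials \(f_P/\lambda\) and \(h_P/\lambda\) are coprime and their
product is a square, so each is a square. Since \(4\mid q\), it follows that
\(M'=0\). Moreover, \(\lambda^2\mid v\) and
\[
 (\xi v)'=v+\xi v'=f_P^2+x^qh_P^2=\lambda^2M^2 .
\]
Thus \(\lambda^2M^2=v\) on \(\F_q\), so neither \(\lambda\) nor \(M\) vanishes
at the slope of a regular secant through \(P\). Write \(W=S^2\). The square
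root of \eqref{eq:second} is
\begin{equation}
 u(S+\lambda M)=\xi v .
 \label{eq:root}
\end{equation}
Differentiating it gives
\begin{equation}
 (uS)'=MK,\qquad\text{where }K:=(u\lambda)'+\lambda^2M .
 \label{eq:K}
\end{equation}
By \eqref{eq:orders}, \(uS\) has a simple zero at the slope of a regular
bisecant. Hence \(K\ne0\). Put
\[
 \nu:=\frac KS=\frac{(uS)'}{MS}.
\]

\emph{The poles of \(\nu\).} Let \(x_0\in\overline{\F}_q\) be a root of \(S\).
If \(R_0(x_0)\ne0\), then \eqref{eq:first} gives \(\ord S\leqslant\ord v\) at
\(x_0\). If \(R_0(x_0)=0\), then \(x_0\in\F_q\) and \(u(x_0)=0\), so
\(\ord(uS)'\geqslant\ord S\). The two expressions for \(\nu\) then show that
its pole order is at most \(\min(\ord S,\ord M)\). By \eqref{eq:root}, this is
at most \(\ord v\). Therefore \(v\nu\) is a polynomial.

\emph{The degree of \(\nu\).} Here the degree of a rational function means that
of its numerator minus that of its denominator. By \eqref{eq:root}, at least
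one of \(S\) and \(\lambda M\) has degree at least \(q-k+\deg v\). If
\(\lambda M\) does, then \(\deg M\geqslant q-k\), and the second expression for
\(\nu\) gives \(\deg\nu\leqslant(k-1)-(q-k)=e\). Otherwise
\(\deg S\geqslant q-k+\deg v>\deg\lambda M\). Then each of \((u\lambda)'/S\)
and \(\lambda^2M/S\) has degree at most \(e\), and again \(\deg\nu\leqslant e\).
Hence \(v\nu\) and \(v(\nu+\lambda)\) are polynomials of degree at most \(2e\).

\emph{The longer secants.} Since \(K'=0\), we have \(S'/S=\nu'/\nu\). Dividing
\eqref{eq:K} by \(S\) gives
\begin{equation}
 u'+u\,\frac{\nu'}{\nu}=M\nu .
 \label{eq:nu}
\end{equation}
If \(\nu=\lambda\), then \eqref{eq:nu} would say that \(K=0\). Thus \(v\nu\)
and \(v(\nu+\lambda)\) are both nonzero.

Let \(x_0\) be the slope of a regular secant \(L\) through \(P\) with
\(m_L>2\). Then \(u(x_0)=S(x_0)=0\), and \(\nu\) has no pole at \(x_0\). Hence
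\(K(x_0)=0\), that is, \(u'(x_0)=\lambda(x_0)M(x_0)\). If \(\nu(x_0)\ne0\),
then \eqref{eq:nu} gives \(u'(x_0)=\nu(x_0)M(x_0)\), so
\(\nu(x_0)=\lambda(x_0)\). Thus \(x_0\) is a root of \(v\nu\) or of
\(v(\nu+\lambda)\), which leaves at most \(4e\) possibilities. The last
assertion follows from Lemma~\ref{lem:secants}.
\end{proof}

\section{Forcing the square condition}
\label{sec:forcing}

So far each point has been treated separately. We now compare the partner
functions of different points, working in affine \(3\)-space with coordinates
\((x,y,z)\). For a point \(Q\in U\), and for a point \(P\in U\) lying on a
regular bisecant, consider the parametrized line and curve
\[
 \Lambda_Q:\ x\longmapsto(x,\,X_Qx+Y_Q,\,X_Q),\qquad
 \Gamma_P:\ x\longmapsto\bigl(x,\,X_Px+Y_P,\,\zeta_P(x)\bigr).
\]
A polynomial \emph{vanishes on} \(\Lambda_Q\) or \(\Gamma_P\) if substitution of
the parametrization gives zero in \(\F_q(x)\).

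An \emph{edge} is an ordered pair \((P,Q)\) of distinct points of \(U\) such
that \(PQ\) is a regular bisecant. By Lemma~\ref{lem:partner}, \(\Gamma_P\) and
\(\Lambda_Q\) then pass through the same point when \(x\) is the slope of
\(PQ\). Distinct edges with a common first point, or with a common second
point, have distinct slopes. By Lemma~\ref{lem:secants}, each point is the
first point of at most \(k\) edges and the second point of at most \(k\) edges.

Put \(d:=324\) and \(D:=d(e+1)\). By \eqref{eq:sizes},
\begin{equation}
 D\geqslant648,\qquad 70\,dD<k .
 \label{eq:D}
\end{equation}

\begin{lemma}[Interpolation]
\label{lem:interpolation}
Let \(\mathcal E\) be a set of at least \(k^2/3\) edges. There are an
irreducible polynomial \(A\in\F_q[x,y,z]\), of degree \(n\geqslant1\) in \(z\)
and of total degree at most \(D\) in \(x,y\), and a set \(V\subseteq U\) with
\(|V|>4nD\), such that for every \(Q\in V\):
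\begin{enumerate}[label=\textup{(\roman*)}]
\item there are more than \(2D\) edges \((P,Q)\in\mathcal E\) for which \(A\)
vanishes on \(\Gamma_P\);
\item \(A\) vanishes on \(\Lambda_Q\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call \(P\) \emph{active} if it is the first point of at least \(k/18\) edges of
\(\mathcal E\). Since \(|U|\leqslant3k\), at least \(k^2/6\) edges of
\(\mathcal E\) have an active first point.

Choose \(\Sigma\subseteq U\) uniformly at random among the subsets of size
\(162D\). For active \(P\), the number of \(Q\in\Sigma\) with
\((P,Q)\in\mathcal E\) is hypergeometric, with mean \(\mu\geqslant3D\) and
variance at most \(\mu\). By Chebyshev's inequality, it is at most \(2D\) with
probability at most \(9/\mu<1/100\). Say that an active point \(P\) is
\emph{captured} if this number exceeds \(2D\). We may fix \(\Sigma\) so that at
least \(0.99\,k^2/6\) edges of \(\mathcal E\) have a captured first point.

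The polynomials of degree at most \(d\) in \(z\) and total degree at most \(D\)
in \(x,y\) form a space of dimension
\[
 \tfrac12(d+1)(D+1)(D+2)>162D(D+1).
\]
Vanishing on one line \(\Lambda_Q\) imposes at most \(D+1\) linear conditions.
Hence some nonzero polynomial \(\widetilde A\) in this space vanishes on
\(\Lambda_Q\) for every \(Q\in\Sigma\). Let \(P\) be captured. After
multiplication by the \(d\)-th power of the denominator of \(\zeta_P\), the
restriction of \(\widetilde A\) to \(\Gamma_P\) is a polynomial of degree at
most \(D+d(e+1)=2D\). It has more than \(2D\) roots, so it is zero. Thus some
irreducible factor of \(\widetilde A\) vanishes on \(\Gamma_P\). Assign \(P\),
together with all edges of \(\mathcal E\) starting at \(P\), to one such factor.

An irreducible factor that does not involve \(z\) vanishes on \(\Gamma_P\) only
if it is a scalar multiple of \(\ell_P\). Such factors receive at most \(Dk\)
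edges in total. By \eqref{eq:D}, the other factors receive at least \(k^2/7\)
edges. Their degrees in \(z\) add up to at most \(d\). Hence one of them, say
\(A\), of degree \(n\geqslant1\) in \(z\), receives at least \(nk^2/(7d)\)
edges.

Let \(V\) be the set of points that are the second point of more than \(2D\) of
these edges. Then (i) holds. The points outside \(V\) account for at most
\(6Dk\) edges, so \eqref{eq:D} gives
\[
 |V|\geqslant\frac{nk}{7d}-6D>10nD-6D\geqslant4nD .
\]
For \(Q\in V\), the restriction of \(A\) to \(\Lambda_Q\) has degree at most
\(D\) and, by (i), more than \(2D\) roots. This proves (ii).
\end{proof}

The surface \(A=0\) contains too many of the lines \(\Lambda_Q\) to be
arbitrary. In characteristic \(2\), a first derivative detects only the parity
of exponents. To read them modulo \(4\) we also use the second Taylor
coefficient, through the following case of Lucas' theorem:
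\begin{equation}
 \binom j1\equiv\binom j2\equiv0\pmod2
 \quad\Longleftrightarrow\quad 4\mid j .
 \label{eq:lucas}
\end{equation}

\begin{proposition}
\label{prop:forcing}
Every set \(\mathcal E\) of at least \(k^2/3\) edges contains an edge \((P,Q)\)
such that \(Q\) satisfies the square condition.
\end{proposition}

\begin{proof}
Take \(A\), \(n\), and \(V\) from Lemma~\ref{lem:interpolation}.

\emph{A divisibility criterion.} Let \(H\in\F_q[x,y,z]\) have degree at most
\(n+2\) in \(z\) and total degree at most \(D\) in \(x,y\). We claim that if
\(H\) vanishes on \(\Lambda_Q\) for every \(Q\in V\), then \(A\mid H\).
Otherwise the resultant of \(A\) and \(H\) with respect to \(z\) is a nonzero
polynomial in \(x,y\) of degree at most \((2n+2)D\leqslant4nD\). It lies in the
ideal generated by \(A\) and \(H\), so it is divisible by \(\ell_Q\) for every
\(Q\in V\). This is impossible because \(|V|>4nD\).

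\emph{Exponents modulo \(4\).} Write
\[
 A(x+t,\,y+zt,\,z)=A+A_1t+A_2t^2+\cdots,\qquad A_i\in\F_q[x,y,z].
\]
This substitution moves each point of \(\Lambda_Q\) along \(\Lambda_Q\). Hence
\(A_1\) and \(A_2\) vanish on \(\Lambda_Q\) for every \(Q\in V\), and the
criterion shows that \(A\) divides both. A nonzero \(A_i\) has smaller total
degree in \(x,y\) than \(A\), so \(A_1=A_2=0\). Now put
\[
 F(x,X,Y):=A(x,\,Xx+Y,\,X).
\]
Then \(F\) is irreducible, since it arises from \(A\) by an invertible change of
variables, and its degree in \(x\) is at most \(D\). The equalities
\(A_1=A_2=0\) say that \(F(x+t,X,Y)\equiv F(x,X,Y)\pmod{t^3}\). By
\eqref{eq:lucas},
\begin{equation}
 F\in\F_q[x^4,X,Y].
 \label{eq:fourth}
\end{equation}

\emph{The choice of \(Q\).} For \(Q\in V\), put
\[
 \alpha_Q(x):=\frac{\partial F}{\partial X}(x,X_Q,Y_Q),\qquad
 \beta_Q(x):=\frac{\partial F}{\partial Y}(x,X_Q,Y_Q).
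\]
The restrictions of \(A_y\) and \(A_z\) to \(\Lambda_Q\) are \(\beta_Q\) and
\(\alpha_Q+x\beta_Q\). Suppose that \(\alpha_Q=\beta_Q=0\) for every
\(Q\in V\). The criterion would then show that \(A\) divides \(A_y\) and
\(A_z\), so both would be zero. Since \(A_1=A_x+zA_y=0\), we would also have
\(A_x=0\), and \(A\) would be a square. This contradicts irreducibility. We may
therefore fix \(Q\in V\) with \((\alpha_Q,\beta_Q)\ne(0,0)\).

\emph{The tangents at \(Q\).} Let \((P,Q)\) be one of the edges in
Lemma~\ref{lem:interpolation}(i), and let \(x_0\) be its slope. The vanishing of
\(A\) on \(\Gamma_P\) means that
\[
 F\bigl(x,\ \zeta_P,\ Y_P+x(\zeta_P+X_P)\bigr)=0 .
\]
At \(x_0\) the last two arguments are \(X_Q\) and \(Y_Q\). By
\eqref{eq:fourth}, \(\partial F/\partial x=0\), so differentiation at \(x_0\)
gives
\[
 \alpha_Q(x_0)\,\zeta_P'(x_0)
 +\beta_Q(x_0)\bigl(X_P+X_Q+x_0\zeta_P'(x_0)\bigr)=0 .
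\]
Substitute \eqref{eq:partner} and cancel the nonzero factor
\((X_P+X_Q)/w_Q(x_0)\). We find that \(x_0\) is a root of
\[
 \alpha_Qw_Q'+\beta_Q\,(xw_Q)'=\alpha_Qh_Q^2+\beta_Qf_Q^2 .
\]
This polynomial does not depend on \(P\). It has degree at most
\(D+e\leqslant2D\) and more than \(2D\) roots, so it is zero.

By \eqref{eq:fourth}, \(\alpha_Q=\alpha^4\) and \(\beta_Q=\beta^4\) for some
\(\alpha,\beta\in\F_q[x]\), not both zero. Hence \(\alpha^2h_Q=\beta^2f_Q\). If
\(\alpha\beta=0\), then \(f_Qh_Q=0\). Otherwise
\(f_Qh_Q=(\alpha h_Q/\beta)^2\). In both cases \(Q\) satisfies the square
condition.
\end{proof}

\section{Counting secants and the parity theorem}
\label{sec:counting}

It remains to produce a set of edges that violates
Proposition~\ref{prop:forcing}. Let \(U_2\) be the set of points of \(U\) that
lie on a regular bisecant and satisfy the square condition, and put
\(U_1:=U\setminus U_2\).

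\begin{proposition}
\label{prop:count}
At least \(k^2/3\) edges have their second point in \(U_1\).
\end{proposition}

\begin{proof}
Let \(I\) be the number of these edges. It is also the number of incidences
between \(U_1\) and the regular bisecants. Let \(N\) be the number of regular
bisecants. We prove two lower bounds for \(I\).

All but at most \(e\) points of \(U\) have \(w_P\ne0\). By
Lemma~\ref{lem:secants} and \eqref{eq:sizes},
\[
 \sum_{L\text{ regular}}m_L\geqslant(3k-2e-1)(k-2e)\geqslant3k^2-9ek .
\]
Each of the \(q^2\) nonvertical lines meets \(U\), and each point of \(U\) lies
on \(q\) of them. Hence
\[
 \sum_{L\text{ regular}}(m_L-1)\leqslant q(q+k)-q^2\leqslant2k^2 .
\]
A regular secant has \(m_L=2\) or \(m_L\geqslant4\). The quantity
\(3m_L-4(m_L-1)\) equals \(2\) in the first case and is nonpositive in the
second. Therefore \(2N\geqslant k^2-27ek\). Each point of \(U_2\) lies on at
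most \(k\) secants, so
\begin{equation}
 I\geqslant k^2-27ek-k|U_2| .
 \label{eq:I-first}
\end{equation}

Next let \(L\) be a regular secant with \(m_L\geqslant4\), and put
\(j=|L\cap U_1|\). We always have \(j\leqslant j(j-1)/3+4/3\). If \(L\) misses
\(U_2\), then \(j\geqslant4\) and \(j\leqslant j(j-1)/3\). By
Proposition~\ref{prop:dichotomy}, at most \(4e|U_2|\) of these secants meet
\(U_2\). The sum of \(j(j-1)\) over all of them is at most \(|U_1|^2\). Thus
they have at most \(|U_1|^2/3+16ek\) incidences with \(U_1\). Since
\(|U_1|+|U_2|\leqslant3k\), Lemma~\ref{lem:secants} gives
\begin{equation}
 I\geqslant(|U_1|-e)(k-2e)-\frac{|U_1|^2}{3}-16ek
 \geqslant\frac{|U_1|\,|U_2|}{3}-23ek .
 \label{eq:I-second}
\end{equation}

If \(|U_2|\leqslant0.6k\), then \eqref{eq:I-first} and \eqref{eq:sizes} give
\(I\geqslant k^2/3\). Suppose that \(|U_2|>0.6k\). By
Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:coprime},
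\[
 |U_2|(k-6e)\leqslant2N\leqslant2k^2,
\]
so \(|U_2|\leqslant2.1k\). Since \(|U_1|+|U_2|\geqslant2.9k\), it follows that
\(|U_1|\,|U_2|\geqslant0.6\cdot2.3\,k^2\). Now \eqref{eq:I-second} gives
\(I\geqslant0.46k^2-23ek\geqslant k^2/3\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(B\) is a counterexample. By Propositions~\ref{prop:count}
and~\ref{prop:forcing}, there is an edge \((P,Q)\) such that \(Q\in U_1\) and
\(Q\) satisfies the square condition. But \(Q\) lies on the regular bisecant
\(PQ\), so \(Q\in U_2\) by definition. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Let \(B\) be a minimal blocking set in the stated range. The \(q+1\) lines
through a point outside \(B\) partition \(B\) into sets of odd size. Since
\(q+1\) is odd, so is \(|B|\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
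The lower bound is Theorem~\ref{thm:main}. For the upper bound we use Megyesi's
construction; see \cite{Redei70}. Let \(H\) be the subgroup of index \(3\) in
\(\F_q^\times\), and consider the \(q\) affine points
\[
 \{(s,0):s\in H\}\cup\{(0,s):s\in\F_q\setminus H\}.
\]
The lines joining two of them have the slopes \(0\), \(\infty\), and the
elements of \(\F_q^\times\setminus H\). Let \(B\) consist of the \(q\) points
and these \(2+2(q-1)/3\) directions, so that \(|B|=(5q+4)/3\).

Every line with slope in \(H\) contains exactly one of the \(q\) points. Hence
\(B\) is a blocking set, and none of its affine points can be removed. In each
of the other directions some line contains at least two of the \(q\) points, so
some line contains none. Thus \(B\) is minimal. A line through the origin with
slope in \(\F_q^\times\setminus H\) meets \(B\) in exactly two points.
\end{proof}

\section{A higher-dimensional extension and further directions}
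\label{sec:higher}

By a blocking set of \(\PG(n,q)\) we mean a set of points meeting every
hyperplane. Projection, as used by Sz\H onyi--Weiner \cite{SW01} for small
blocking sets, carries Theorem~\ref{thm:main} to every dimension with the same
constant.

\begin{corollary}[Blocking sets with respect to hyperplanes]
\label{cor:higher}
Let \(q\) be even, let \(n\geqslant2\), and let \(B\) be a minimal blocking set
of \(\PG(n,q)\) with \(|B|\leqslant(3/2+10^{-8})q\). Then every subspace that
meets \(B\) does so in an odd number of points.
\end{corollary}

\begin{proof}
We use induction on \(n\). The case \(n=2\) is Theorem~\ref{thm:main} together
with Corollary~\ref{cor:size}. Let \(n\geqslant3\). If \(B\) contains a line,
then it equals that line and the assertion is clear. Assume that it contains no
line.

We first show that every line \(\Pi\) meeting \(B\) lies in a hyperplane \(H\)
with \(H\cap B=\Pi\cap B\). Take \(P\in\Pi\cap B\), and choose coordinates with
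\(P=(1,0,\ldots,0)\). The function
\[
 (x_0,\ldots,x_n)\longmapsto
 \prod_{Q\in B\setminus\{P\}}(Q_0x_0+\cdots+Q_nx_n)
\]
on \(\F_q^{n+1}\) vanishes whenever \(x_0\ne0\), and it is nonzero by
minimality. Its reduced polynomial is therefore
\((1+x_0^{q-1})\,G(x_1,\ldots,x_n)\), where \(G\ne0\) and
\(\deg G\leqslant|B|-q<q\). For each \(Q\in B\setminus\{P\}\), the polynomial
\(G\) vanishes on the hyperplane \(Q_1x_1+\cdots+Q_nx_n=0\) of \(\F_q^n\).
Having degree less than \(q\), it is divisible by this linear form. Hence fewer
than \(q\) lines through \(P\) contain a second point of \(B\). Among the linear
forms vanishing on \(\Pi\), those that also vanish on a given one of these
lines, other than \(\Pi\), form a proper subspace. Fewer than \(q\) proper
subspaces do not cover a vector space over \(\F_q\), so \(H\) exists.

It follows that the projection of \(B\) from any point \(Z\notin B\) is a
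minimal blocking set of \(\PG(n-1,q)\). It has at most \(|B|\) points, so the
induction hypothesis applies to it.

Given \(\Pi\) and \(H\) as above, project from a point \(Z\in H\setminus\Pi\).
The image of \(H\) contains exactly \(|\Pi\cap B|\) points of the image of
\(B\), so \(|\Pi\cap B|\) is odd. Finally, let \(\Sigma\) be any subspace of
positive dimension meeting \(B\), and project from a point
\(Z\in\Sigma\setminus B\). By induction, an odd number of the lines of
\(\Sigma\) through \(Z\) meet \(B\). Each of them does so in an odd number of
points, so \(|\Sigma\cap B|\) is odd.
\end{proof}

Two questions are left open. The first is the best constant in
Theorem~\ref{thm:main}, which lies between \(10^{-8}\) and \(1/6\). Most of the
loss in our argument occurs in Lemma~\ref{lem:interpolation}, so a more direct
proof of the square condition would improve the constant considerably. The
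second is structural. Every \(\F_2\)-linear blocking set meets all lines in an
odd number of points, and one may ask whether every minimal blocking set in the
range of Theorem~\ref{thm:main} is \(\F_2\)-linear.

\begin{thebibliography}{99}

\bibitem{AS03}
S.~Arora and M.~Sudan, \emph{Improved low-degree testing and its applications},
Combinatorica \textbf{23} (2003), 365--426.

\bibitem{Ball03}
S.~Ball, \emph{The number of directions determined by a function over a finite
field}, J. Combin. Theory Ser. A \textbf{104} (2003), 341--350.

\bibitem{Blokhuis94}
A.~Blokhuis, \emph{On the size of a blocking set in \(\PG(2,p)\)}, Combinatorica
\textbf{14} (1994), 111--114.

\bibitem{BBBSS99}
A.~Blokhuis, S.~Ball, A.~E. Brouwer, L.~Storme, and T.~Sz\H onyi, \emph{On the
number of slopes of the graph of a function defined on a finite field},
J. Combin. Theory Ser. A \textbf{86} (1999), 187--196.

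\bibitem{Csajbok18}
B.~Csajb\'ok, \emph{On bisecants of R\'edei type blocking sets and
applications}, Combinatorica \textbf{38} (2018), 143--166.

\bibitem{Csajbok26}
B.~Csajb\'ok, \emph{Functions determining \((q+3)/2\) directions over the finite
field with \(q\) elements}, preprint, arXiv:2610.31516.

\bibitem{GK10}
L.~Guth and N.~H. Katz, \emph{Algebraic methods in discrete analogs of the
Kakeya problem}, Adv. Math. \textbf{225} (2010), 2828--2839.

\bibitem{HKSS24}
P.~Harsha, M.~Kumar, R.~Saptharishi, and M.~Sudan, \emph{An improved line-point
low-degree test}, Proceedings of the 65th IEEE Symposium on Foundations of
Computer Science, 2024.

\bibitem{Triangle26}
\emph{Minimal blocking sets of size \(3(q+1)/2\) in \(\PG(2,q)\)}, preprint,
arXiv:2612.44521.

\bibitem{Pereira01}
J.~V. Pereira, \emph{Vector fields, invariant varieties and linear systems},
Ann. Inst. Fourier (Grenoble) \textbf{51} (2001), 1385--1405.

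\bibitem{Redei70}
L.~R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern},
Birkh\"auser, Basel, 1970.

\bibitem{Sziklai08}
P.~Sziklai, \emph{On small blocking sets and their linearity}, J. Combin. Theory
Ser. A \textbf{115} (2008), 1167--1182.

\bibitem{Sziklai26a}
P.~Sziklai, \emph{Functions determining few direction: the final missing case},
preprint, arXiv:2610.28002.

\bibitem{Sziklai26b}
P.~Sziklai, \emph{The linearity conjecture}, preprint, arXiv:2610.30503.

\bibitem{Szonyi97}
T.~Sz\H onyi, \emph{Blocking sets in Desarguesian affine and projective planes},
Finite Fields Appl. \textbf{3} (1997), 187--202.

\bibitem{SW01}
T.~Sz\H onyi and Zs.~Weiner, \emph{Small blocking sets in higher dimensions},
J. Combin. Theory Ser. A \textbf{95} (2001), 88--101.

\end{thebibliography}

\end{document}
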